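\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introthm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\hC}{\widehat{\C}}
\newcommand{\hD}{\widehat{\D}}
\newcommand{\hX}{\widehat{\X}}
\newcommand{\bbK}{\mathbb{K}}
\newcommand{\bbL}{\mathbb{L}}
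\newcommand{\kk}{\Bbbk}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\br}{\mathrm{br}}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\Vect}{\mathsf{Vec}}
\newcommand{\BrPic}{\mathrm{BrPic}}
\newcommand{\uBrPic}{\underline{\BrPic}}
\newcommand{\uEqBr}{\underline{\smash{\mathrm{EqBr}}}}
\newcommand{\tr}{\triangleright}
\newcommand{\tl}{\triangleleft}
\newcommand{\ct}{\mathbin{\square}}

\title[Lagrangian coalgebras and Brauer--Picard groupoids]
{Lagrangian Coalgebras and Brauer--Picard Groupoids of Arbitrary Tensor Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\C$ be a tensor category over an algebraically closed field. It may have infinitely many simple objects and no projective objects. We prove that the Drinfeld center of the ind-completion of $\C$ determines $\C$ up to Morita equivalence. More precisely, every braided equivalence between two such centers comes from an essentially unique invertible bimodule category, given by an algebra of finite length. In particular, the Brauer--Picard group of $\C$ is the group of braided autoequivalences of this center. We also classify the indecomposable exact module categories of finite index by Lagrangian coalgebras. These results were known for finite tensor categories. Our proof uses neither Frobenius--Perron dimensions nor the exactness of simple algebras, so it is new in that case too. As applications, we determine when two Hopf algebras of any dimension with bijective antipodes have equivalent braided categories of Yetter--Drinfeld modules, and we show that the representation category of a connected linear algebraic group is determined by its center.
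\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Representations of affine group schemes and of quantum groups, comodules over Hopf algebras, and group-graded vector spaces all form tensor categories in the sense of \cite{EGNO}. Most of these categories are infinite, and many have no nonzero projective object. Two tensor categories are Morita equivalent if one is the category of bimodules over an algebra in the other. Schauenburg showed that this operation preserves the Drinfeld center \cite{Sch}, and a basic problem of the subject is to decide whether anything else does.

For finite categories the problem is solved. Etingof, Nikshych and Ostrik proved that the center of a fusion category determines its Morita class \cite[Theorem~3.1]{ENO11}, and that braided equivalences of centers correspond to invertible bimodule categories \cite[Theorem~1.1]{ENO10}. Davydov, M\"uger, Nikshych and Ostrik described its module categories by Lagrangian algebras \cite[Proposition~4.8]{DMNO}. For finite tensor categories, following earlier work of Davydov and Nikshych \cite{DN}, the first result was established by Ostrik and Utiralova \cite[Corollary~5.14]{OU}, and the other two by Shimizu and Yadav \cite{SY}.

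\smallskip
\noindent\textbf{Question.} \emph{Does the center control the Morita theory of every tensor category?}
\smallskip

Two changes in the statements are needed. First, the center of $\C$ itself is too small: it can be $\Vect$ for a category that is not Morita equivalent to $\Vect$ (Remark~\ref{rem:small-center}). We use the center $\Z(\hC)$ of the ind-completion $\hC$. For comodules over a Hopf algebra, this is the usual category of all Yetter--Drinfeld modules. Second, the canonical object of the center has infinite length in general, and it is a coalgebra. For $\C=\Rep(G)$ it is $\mathcal O(G)$ with its coproduct.

The known proofs do not survive these changes. Those of \cite{OU,SY} compare Frobenius--Perron dimensions of categories, which are not defined here. They also rely on the theorem of Coulembier, Stroi\'nski and Zorman that simple algebras are exact \cite[Theorem~7.1]{CSZ}. That theorem concerns finite tensor categories, and it is proved by means of projective objects.

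We show that the answer is nevertheless yes, in every characteristic and with no hypothesis beyond the definition of a tensor category.

\subsection{Morita equivalence and Lagrangian coalgebras}

For an algebra $A$ in $\C$, write ${}_A\C_A$ for the monoidal category of $A$-bimodules in $\C$.

\begin{introthm}\label{thm:A}
Let $\C$ and $\D$ be tensor categories. The braided categories $\Z(\hC)$ and $\Z(\hD)$ are equivalent if and only if $\D\simeq{}_A\C_A$ as tensor categories for some algebra $A$ in $\C$.
\end{introthm}

This is Corollary~\ref{cor:Morita}. Its `if' part is Schauenburg's theorem. The converse contains a finiteness statement: the hypothesis concerns ind-objects, but the algebra $A$ has finite length.

We say that a module category has \emph{finite index} if it is the category of modules over a nonzero algebra in $\C$. We call it \emph{indecomposable exact} if its dual category $\C^*_{\M}$ is again a tensor category. For finite $\C$ this is the usual notion. A cocommutative coalgebra $\bbL$ in $\Z(\hC)$ is \emph{Lagrangian} if its comodules form the ind-completion of a tensor category and have $\Z(\hC)$ as their center (Definition~\ref{def:Lagrangian}). The dual category of $\M$ provides such a coalgebra $\bbL_{\M}$.

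\begin{introthm}\label{thm:B}
Let $\C$ be a tensor category.
\begin{enumerate}
\item The map $\M\mapsto\bbL_{\M}$ is a bijection from the equivalence classes of indecomposable exact $\C$-module categories of finite index to the isomorphism classes of Lagrangian coalgebras in $\Z(\hC)$.
\item The inverse sends $\bbL$ to the category of comodules in $\C$ over any simple subcoalgebra of the coalgebra underlying $\bbL$ in $\hC$.
\end{enumerate}
\end{introthm}

This is Theorem~\ref{thm:classification}. Module categories of infinite index, such as $\Vect$ over $\Rep(G)$ for $G$ of positive dimension, are not classified here.

\subsection{The Brauer--Picard groupoid}

An invertible $\C$-$\D$-bimodule category $\M$ (Definition~\ref{def:exact}) induces a braided equivalence $\Phi_{\M}:\Z(\hC)\to\Z(\hD)$.

\begin{introthm}\label{thm:C}
For any tensor categories $\C$ and $\D$, the functor $\M\mapsto\Phi_{\M}$ is an equivalence from the groupoid of invertible $\C$-$\D$-bimodule categories to the groupoid of braided equivalences $\Z(\hC)\to\Z(\hD)$. It gives a group isomorphism
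\[
\BrPic(\C)\cong\Aut^{\br}_{\otimes}(\Z(\hC)).
\]
\end{introthm}

This is Theorem~\ref{thm:BrPic} with Corollary~\ref{cor:group}. For finite $\C$ and $\D$ it gives the equivalence of groupoids of \cite[\S5]{SY}, by an argument independent of \cite{CSZ}. As in the finite case, it follows that the Morita class of $\C$ is parametrized by orbits of Lagrangian coalgebras (Corollary~\ref{cor:orbits}).

\subsection{Hopf algebras and groups}

Theorem~\ref{thm:A} decides when two Hopf algebras with bijective antipodes have the same Yetter--Drinfeld modules (Corollary~\ref{cor:Hopf}). Algebras of finite length are often scarce in an infinite category, so the theorems also give rigidity results.

\begin{introthm}\label{thm:D}
Let $\C$ be either $\Rep(G)$ for a connected linear algebraic group $G$, or $\Vect_\Gamma^\omega$ for a torsion-free group $\Gamma$ and a $3$-cocycle $\omega$. Then every tensor category $\D$ with $\Z(\hD)\simeq\Z(\hC)$ as braided categories is equivalent to $\C$.
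\end{introthm}

This is contained in Propositions~\ref{prop:algebraic} and~\ref{prop:discrete}. There we also compute the group of braided autoequivalences of the center for simply connected complex semisimple $G$, and for $\Vect_\Gamma$.

\subsection{The method}

Let $\bbL$ be a Lagrangian coalgebra whose category of comodules is $\hD$. We choose a simple subcoalgebra $Q$ of $\bbL$ in $\hC$. This step is dual to the use of a simple quotient algebra by Ostrik and Utiralova \cite[Theorem~5.13]{OU}. Working with coalgebras ensures that $Q$ has finite length. Restricting coactions to $Q$ gives a monoidal functor $G$ from $\D$ to the category $\E$ of $Q$-bicomodules. At this point we do not know that $\E$ is rigid. Non-rigid categories of this kind are studied in the finite case in \cite{DeS}.

We prove that $G$ is an equivalence in two steps, and the rigidity of $\E$ follows. Both steps use a canonical coend, once for $\D$ and once for $\C$. For $\D$, the coend $\int^Y Y^*\otimes Y$ is central, and its half-braiding gives every object of $\E$ a natural coaction. The structure theorem for Hopf modules then shows that $G$ is fully faithful and that its image is closed under subquotients (Proposition~\ref{prop:balanced}). For $\C$, we look at a simple subobject of $\int^Y Y^*\boxtimes(Y\otimes Q)$. It shows that every object of $\E$ is a subquotient of the image of a central object (Proposition~\ref{prop:dominant}). Central objects come from $\hD$, so $G$ is essentially surjective.

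The first step also applies to the category of module functors between two invertible bimodule categories. There it produces the bimodule equivalences required for Theorem~\ref{thm:C}, and these give the injectivity in Theorem~\ref{thm:B}.

\subsection{Organization}

Coalgebras and centers are reviewed in \S\ref{sec:prelim}. Module categories, Hopf modules and balanced bimodule categories are the subject of \S\ref{sec:modules}. We prove Theorem~\ref{thm:A} in \S\ref{sec:Lagrangian}, Theorems~\ref{thm:B} and~\ref{thm:C} in \S\ref{sec:BrPic}, and Theorem~\ref{thm:D} in \S\ref{sec:examples}.

\section{Preliminaries}\label{sec:prelim}

We fix an algebraically closed field $\kk$. All categories and functors are $\kk$-linear. We suppress associativity and unit constraints, and we often write an object for its identity morphism.

\subsection{Tensor categories and ind-completions}

A \emph{locally finite category} $\X$ is an essentially small abelian category whose objects have finite length and whose Hom spaces have finite dimension. Its ind-completion $\hX$ is a Grothendieck category. The compact objects of $\hX$ are those of $\X$, and every object is the filtered union of its subobjects in $\X$. Exact functors, and natural transformations between them, extend uniquely to colimit-preserving exact functors on ind-completions and natural transformations between these. The extension of an exact faithful functor is faithful.

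We use the following properties of the Deligne product $\X\boxtimes\Y$ \cite[\S1.11]{EGNO}. A bifunctor that is exact in each variable induces an exact functor on $\X\boxtimes\Y$. Natural transformations of such bifunctors correspond bijectively to natural transformations of the induced functors. The simple objects are the products $s\boxtimes t$ of simple objects. For simple $s\in\X$, the functor $Y\mapsto s\boxtimes Y$ is fully faithful, and its image is closed under subquotients.

A \emph{tensor category} is a locally finite rigid monoidal category $\C$ with $\mathrm{End}(\unit)=\kk$. The object $\unit$ is then simple. The left dual $X^*$ comes with $\ev:X^*\otimes X\to\unit$ and $\coev:\unit\to X\otimes X^*$, and ${}^*X$ is the right dual. The tensor product of $\hC$ is exact and preserves colimits in each variable. In particular,
\begin{equation}\label{eq:intersection}
(X'\otimes Y)\cap(X\otimes Y')=X'\otimes Y'\qquad(X'\subset X,\ Y'\subset Y).
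\end{equation}

Module and bimodule categories are locally finite, and their actions $\tr$ and $\tl$ are exact in each variable. A nonzero object of $\C$ acts by a faithful functor, because its coevaluation maps are monomorphisms.

We use Beck's theorem in the following form: an exact faithful functor between abelian categories that has a right adjoint is comonadic.

\subsection{Coalgebras in tensor categories}

For coalgebras $Q$ and $Q'$ in $\hC$, we write $\hC^Q$, ${}^Q\hC$ and ${}^{Q}\hC^{Q'}$ for the categories of right comodules, left comodules and bicomodules. We drop the hat for the subcategories of objects lying in $\C$. The cotensor product $E\ct_Q E'\subset E\otimes E'$ is the equalizer of the two coactions. It is left exact and preserves filtered colimits in each variable, and it makes ${}^Q\hC^Q$ a monoidal category with unit $Q$.

By \eqref{eq:intersection}, the subcoalgebras of a coalgebra are its sub-bicomodules. A nonzero coalgebra in $\C$ is \emph{simple} if it has no proper nonzero subcoalgebra.

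\begin{lemma}\label{lem:coalgebras}
\begin{enumerate}
\item Every comodule or bicomodule in $\hC$ is the filtered union of its subcomodules or sub-bicomodules that lie in $\C$.
\item Every nonzero coalgebra in $\hC$ has a simple subcoalgebra.
\item Let $Q$ be simple, and let $s\in\C^Q$ and $t\in{}^Q\C$ be nonzero. Then $Q$ is a quotient of the right comodule $s^*\otimes s$, and of the left comodule $t\otimes{}^*t$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\delta:E\to E\otimes K$ be a coaction, and let $X\subset E$ lie in $\C$. Then $\delta(X)\subset X'\otimes K$ for some $X'\subset E$ in $\C$. The preimage $\delta^{-1}(X'\otimes K)$ is a subcomodule containing $X$, and applying the counit shows that it is contained in $X'$. The same proof works for left and two-sided coactions.

(2) By (1), the coalgebra has a simple sub-bicomodule lying in $\C$.

(3) The map $(\ev\otimes Q)(s^*\otimes\delta):s^*\otimes s\to Q$ is a map of right comodules. It is also a coalgebra map, for the comultiplication $s^*\otimes\coev\otimes s$ and the counit $\ev$. Its image is therefore a nonzero subcoalgebra, so it is $Q$. The argument for $t$ is symmetric.
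\end{proof}

By (1), the category ${}^Q\hC^{Q'}$ is the ind-completion of the locally finite category ${}^Q\C^{Q'}$.

\begin{lemma}\label{lem:action}
Let $\D$ be a tensor category, let $Q$ and $Q'$ be coalgebras in $\C$, and let $G:\D\to{}^Q\hC^Q$ be a left exact strong monoidal functor. Then $G$ takes values in ${}^Q\C^Q$. The formula $x\tl Y=x\ct_QG(Y)$ makes ${}^{Q'}\C^Q$ a right $\D$-module category, and similarly ${}^Q\C^{Q'}$ is a left $\D$-module category.
\end{lemma}

\begin{proof}
Since $G$ preserves duals, there is a natural isomorphism
\[
\Hom(x\ct_QG(Y),x')\cong\Hom(x,x'\ct_QG(Y^*)).
\]
Taking $Q'=Q$ and $x=Q$ shows that $G(Y)$ is compact. The action is left exact in each variable. The displayed isomorphism shows that it is also right exact in each variable.
\end{proof}

\subsection{Drinfeld centers}\label{subsec:centers}

An object of $\Z(\hC)$ is an object $Z\in\hC$ with a half-braiding $\sigma^Z_X:Z\otimes X\xrightarrow{\sim}X\otimes Z$. The half-braiding is determined by its components at $X\in\C$. The braiding of $\Z(\hC)$ is $c_{Z,W}=\sigma^Z_W$. The category $\Z(\hC)$ is abelian and cocomplete. The forgetful functor $U:\Z(\hC)\to\hC$ is exact and faithful and preserves colimits. We usually omit it from the notation.

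For a coalgebra $Q$ in $\hC$, put $F_Q(Z)=Z\otimes Q$. This is a $Q$-bicomodule, with right coaction $Z\otimes\Delta$ and left coaction $(\sigma^Z_Q\otimes Q)(Z\otimes\Delta)$. For $E\in{}^Q\hC^{Q'}$ there is a natural isomorphism of bicomodules
\begin{equation}\label{eq:b}
b_{Z,E}:F_Q(Z)\ct_QE\cong Z\otimes E\xrightarrow{\ \sigma^Z_E\ }E\otimes Z\cong E\ct_{Q'}F_{Q'}(Z),
\end{equation}
where the unnamed isomorphisms are induced by the counits. The first of them also makes $F_Q$ strong monoidal. The corresponding identities for $\sigma$ give
\begin{align}
b_{Z\otimes W,E}&=(b_{Z,E}\ct\id)(\id\ct b_{W,E}),\label{eq:b1}\\
b_{Z,E\ct E'}&=(E\ct b_{Z,E'})(b_{Z,E}\ct E').\label{eq:b2}
\end{align}
We obtain a braided functor
\[
\Theta_Q:\Z(\hC)\to\Z({}^Q\hC^Q),\qquad Z\mapsto(F_Q(Z),b_{Z,-}).
\]

\subsection{The induction functor}\label{subsec:induction}

The left adjoint of $U$ is given by a coend \cite{DaS,BV}. We recall it in the form that we need. Let $\C$ act on both sides of $\C\boxtimes\C$ by
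\[
V\cdot(A\boxtimes B)\cdot W=(V\otimes A)\boxtimes(B\otimes W).
\]
In the ind-completion of $\C\boxtimes\C$, put
\[
\bbK=\int^{Y\in\C}Y^*\boxtimes Y,
\]
with structure maps $j_Y:Y^*\boxtimes Y\to\bbK$. For $V\in\C$, the maps
\[
Y^*\boxtimes(Y\otimes V)\xrightarrow{\ \coev_V\ }\bigl(V\otimes(Y\otimes V)^*\bigr)\boxtimes(Y\otimes V)\xrightarrow{\ V\cdot j_{Y\otimes V}\ }V\cdot\bbK
\]
define a morphism $\varsigma_V:\bbK\cdot V\to V\cdot\bbK$. It is natural and multiplicative in $V$. It has an inverse, built in the same way from $\unit\to{}^*V\otimes V$ and $j_{Y\otimes{}^*V}$.

For $X\in\hC$, the formula $\mu_X(A\boxtimes B)=A\otimes X\otimes B$ defines an exact bimodule functor, which we extend to ind-objects. Put
\[
T(X)=T_{\C}(X)=\mu_X(\bbK)=\int^{Y\in\C}Y^*\otimes X\otimes Y,
\]
with half-braiding $\mu_X(\varsigma)$, and put $\iota_X=\mu_X(j_{\unit}):X\to TX$. For central $Z$, the maps $(\ev\otimes Z)(Y^*\otimes\sigma^Z_Y)$ define a morphism $\varepsilon_Z:TZ\to Z$ in $\Z(\hC)$. By the zigzag identities, $\iota$ and $\varepsilon$ are the unit and counit of an adjunction $T\dashv U$. Thus a morphism in $\Z(\hC)$ with source $TX$ is determined by its composite with $\iota_X$.

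The adjunction makes $T$ oplax monoidal. Its structure map $\Delta_{X,Y}:T(X\otimes Y)\to TX\otimes TY$ is characterized by $\Delta_{X,Y}\,\iota_{X\otimes Y}=\iota_X\otimes\iota_Y$. Hence
\[
\bbL_{\C}=T(\unit)
\]
is a coalgebra in $\Z(\hC)$, with $\Delta=\Delta_{\unit,\unit}$ and $\epsilon=\varepsilon_{\unit}$. Write $\iota=\iota_{\unit}$ and $i_Y=\mu_{\unit}(j_Y)$, and put
\begin{equation}\label{eq:lambda}
\lambda_Y=\sigma^{\bbL_{\C}}_Y(\iota\otimes Y)=(Y\otimes i_Y)(\coev\otimes Y):Y\to Y\otimes\bbL_{\C}.
\end{equation}
The formula for $\varepsilon$ gives
\begin{equation}\label{eq:comatrix}
\Delta\, i_Y=(i_Y\otimes i_Y)(Y^*\otimes\coev\otimes Y),\qquad\epsilon\, i_Y=\ev.
\end{equation}

\begin{lemma}\label{lem:T}
Let $X\in\hC$ and $Z\in\Z(\hC)$.
\begin{enumerate}
\item The functor $T$ is exact and faithful, and $\iota_X$ is a monomorphism.
\item The morphisms $p^l:T(Z\otimes X)\to Z\otimes TX$ and $p^r:T(X\otimes Z)\to TX\otimes Z$ adjoint to $Z\otimes\iota_X$ and $\iota_X\otimes Z$ are invertible, and $p^r\,T(\sigma^Z_X)=c_{Z,TX}\,p^l$.
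\item In $\hC$, the map $\iota_X$ is the equalizer of $\Delta_{X,\unit}$ and $TX\otimes\iota$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The functor $T$ is the composite of $X\mapsto\bbK\boxtimes X$ and the functor $A\boxtimes B\boxtimes X\mapsto A\otimes X\otimes B$. Both are exact. The map $j_{\unit}$ is nonzero because $\epsilon\iota=\id$, and its source is simple. So it is a monomorphism, and so is $\iota_X$. Hence $T$ is faithful.

(2) On the components of the coends at $Y$, the map $p^l$ is induced by $(\sigma^Z_{Y^*})^{-1}$, and $p^r$ by $\sigma^Z_Y$. These are invertible, and $\otimes$ preserves coends. After composing with $\iota_{Z\otimes X}$, the last identity becomes the naturality of $\sigma^Z$ at $\iota_X$.

(3) The fork formed by $\iota_X$ and the two maps $T(\iota_X),\iota_{TX}:TX\to TTX$ is split by the counit after applying $T$. By (1), it is an equalizer. The isomorphism $p^l:TTX\to TX\otimes\bbL_{\C}$ carries these two maps to $\Delta_{X,\unit}$ and $TX\otimes\iota$.
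\end{proof}

In particular, every object of $\hC$ is the kernel of a morphism between objects in the image of $U$. So a natural transformation of left exact functors on $\hC$ is invertible as soon as it is invertible on that image.

\section{Module categories}\label{sec:modules}

We first set up the Morita theory of a possibly infinite tensor category. We then prove Proposition~\ref{prop:balanced}, which is used for both the existence and the uniqueness of Morita equivalences.

\subsection{Exact module categories of finite index}

A left $\C$-module category $\M$ has \emph{finite index} if $\M\simeq\C^Q$ for a nonzero coalgebra $Q$ in $\C$. Equivalently, $\M\simeq\C_A$ for a nonzero algebra $A$ in $\C$, since right $Q$-comodules are right modules over $A={}^*Q$.

Write $\Fun_{\C}(\M_1,\M_2)$ for the category of \emph{left} exact module functors. Every comodule $m$ is the equalizer of the two maps $m\otimes Q\to m\otimes Q\otimes Q$. This gives the Eilenberg--Watts equivalence
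\[
{}^{Q_1}\C^{Q_2}\simeq\Fun_{\C}(\C^{Q_1},\C^{Q_2}),\qquad E\mapsto(-)\ct_{Q_1}E.
\]
In particular, the dual category $\C^*_{\M}=\Fun_{\C}(\M,\M)^{\rev}$ of $\M=\C^Q$ is ${}^Q\C^Q$ as a monoidal category. Dually, the right exact module functors $\C_{A_1}\to\C_{A_2}$ are the functors $(-)\otimes_{A_1}B$ for bimodules $B$ in $\C$. Such a functor has a right adjoint, whose value at $n$ is a subobject of $n\otimes B^*$. The adjoint is a left exact module functor, because $\C$ is rigid.

\begin{definition}\label{def:exact}
A module category $\M$ of finite index is \emph{indecomposable exact} if $\C^*_{\M}$ is a tensor category. A $\C$-$\D$-bimodule category $\M$ is \emph{invertible} if it has finite index over $\C$ and the monoidal functor $a_{\M}:\D\to\C^*_{\M}$, $Y\mapsto(-)\tl Y$, is an equivalence.
\end{definition}

For finite tensor categories these definitions agree with the usual ones \cite[\S\S3.3--3.4]{SY}.

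\begin{lemma}\label{lem:exact}
Let $\M$ and $\N$ have finite index, and let $\M$ be indecomposable exact. Then every left exact module functor $\M\to\N$ is exact. If $\M=\C_A$, then $\C^*_{\M}\simeq{}_A\C_A$ as monoidal categories.
\end{lemma}

\begin{proof}
Write $\M=\C^Q$, and let the functor be $(-)\ct_QE$. We have
\[
Q\otimes(m\ct_QE)\otimes Q\cong(Q\otimes m)\ct_Q(E\otimes Q).
\]
The right side is a product in the tensor category ${}^Q\C^Q$, so it is exact in $m$. Tensoring with $Q$ is exact and faithful, so $m\ct_QE$ is exact in $m$.

Conversely, a right exact module endofunctor of $\M$ is left adjoint to an object of $\C^*_{\M}$. By rigidity it belongs to $\C^*_{\M}$. So the left exact and the right exact module endofunctors coincide, which gives the last assertion.
\end{proof}

\subsection{The Schauenburg equivalence}

Consider a cocomplete monoidal category whose tensor product preserves colimits, and a faithfully flat algebra $A$ in it. Schauenburg's theorem \cite{Sch} says that $Z\mapsto Z\otimes A$ is a braided equivalence from its center to the center of the category of $A$-bimodules. Tensoring with a nonzero object of $\C$ is exact and faithful on $\hC$. So for every nonzero algebra $A$ in $\C$ we have a braided equivalence
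\begin{equation}\label{eq:Schauenburg}
\Z(\hC)\simeq\Z({}_A\hC_A).
\end{equation}
Here ${}_A\hC_A$ is the ind-completion of ${}_A\C_A$, since $A$ has finite length.

Let $\M=\C_A=\C^Q$ be indecomposable exact. By Lemma~\ref{lem:exact}, both ${}_A\hC_A$ and ${}^Q\hC^Q$ are the ind-completion of $\C^*_{\M}$. In terms of module endofunctors of $\widehat{\M}$, both \eqref{eq:Schauenburg} and $\Theta_Q$ send $Z$ to $Z\tr(-)$. In both cases the half-braiding at a module functor is the module constraint of that functor. Thus $\Theta_Q$ is a braided equivalence, which we also write as
\[
\Theta_{\M}:\Z(\hC)\xrightarrow{\ \sim\ }\Z\bigl(\widehat{\C^*_{\M}}\bigr).
\]
For a monoidal equivalence $a$, let $\widetilde a$ be the induced equivalence of the centers of the ind-completions. An invertible $\C$-$\D$-bimodule category $\M$ then gives the braided equivalence
\[
\Phi_{\M}=\widetilde{a_{\M}}^{-1}\circ\Theta_{\M}:\Z(\hC)\to\Z(\hD).
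\]

\subsection{Hopf modules}

In the rest of this section, $\D$ is a tensor category. The symbols $\bbK$, $T$ and $\bbL=\bbL_{\D}$ refer to $\D$. The next result is a version, for module categories and without finiteness, of the structure theorem for Hopf modules of \cite[\S2]{ENO04}.

\begin{proposition}\label{prop:Hopf}
Let $\X$ be a right $\D$-module category, and let $\hX^{\bbL}$ be the category of objects $x\in\hX$ with a coaction $x\to x\tl\bbL$. There is an equivalence
\[
\widehat{\X\boxtimes\D}\xrightarrow{\ \sim\ }\hX^{\bbL},\qquad x\boxtimes Y\mapsto(x\tl Y,\ x\tl\lambda_Y).
\]
\end{proposition}

\begin{proof}
Let $\mu:\widehat{\X\boxtimes\D}\to\hX$ be the exact functor with $\mu(x\boxtimes Y)=x\tl Y$. It kills no simple object, so it is faithful. Define
\[
R(x)=\int^{Y\in\D}(x\tl Y^*)\boxtimes Y.
\]
This is the image of $x\boxtimes\bbK$ under an exact functor, so $R$ is exact and preserves colimits. We have $\mu R(x)=x\tl\bbL$. The maps
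\[
x\boxtimes Y\xrightarrow{\ \coev\ }(x\tl Y\tl Y^*)\boxtimes Y\longrightarrow R(x\tl Y)
\]
extend to a natural transformation $\eta:\id\Rightarrow R\mu$, and $\mu(\eta_{x\boxtimes Y})=x\tl\lambda_Y$.

The transformation $\eta$ and the maps $x\tl\epsilon$ are the unit and counit of an adjunction $\mu\dashv R$. Indeed, on the objects $x\boxtimes Y$ and on the components of the coend, the two triangle identities are the two zigzag identities for $Y$. By \eqref{eq:comatrix}, the comultiplication of the comonad $\mu R$ is $x\tl\Delta$. Beck's theorem gives the result.
\end{proof}

\subsection{Balanced bimodule categories}

\begin{definition}
A \emph{balancing} of a $\D$-$\D$-bimodule category $\X$ is a family of isomorphisms
\[
\beta_{Z,x}:Z\tr x\to x\tl Z\qquad(Z\in\Z(\hD),\ x\in\X)
\]
in $\hX$, natural in $Z$ and $x$, such that $\beta_{\unit,x}=\id$ and
\begin{align}
\beta_{Z\otimes W,x}&=(\beta_{Z,x}\tl W)(Z\tr\beta_{W,x}),\label{eq:B1}\\
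\beta_{Z,x\tl Y}&=(x\tl\sigma^Z_Y)(\beta_{Z,x}\tl Y)\label{eq:B2}
\end{align}
for all $W\in\Z(\hD)$ and $Y\in\D$. Given a balancing, put
\[
\rho_x=\beta_{\bbL,x}(\iota\tr x):x\to x\tl\bbL.
\]
An object $e\in\X$ is \emph{invariant} if $\rho_e=e\tl\iota$.
\end{definition}

We have $\Delta\iota=\iota\otimes\iota$ and $\epsilon\iota=\id$. Together with \eqref{eq:B1} and the naturality of $\beta$ at $\Delta$ and $\epsilon$, this shows that $\rho_x$ is a coaction. It is natural in $x$. So $x\mapsto(x,\rho_x)$, followed by the inverse of the equivalence in Proposition~\ref{prop:Hopf}, is an exact and fully faithful functor
\[
J:\X\to\widehat{\X\boxtimes\D}.
\]
By \eqref{eq:B2},
\begin{equation}\label{eq:rho}
\rho_{x\tl Y}=(x\tl\sigma^{\bbL}_Y)(\rho_x\tl Y).
\end{equation}

\begin{proposition}\label{prop:balanced}
Let $\X$ be a nonzero $\D$-$\D$-bimodule category with a balancing.
\begin{enumerate}
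\item There is a simple invariant object in $\X$.
\item Let $e$ be simple and invariant. Then $J(e\tl Y)\cong e\boxtimes Y$, naturally in $Y\in\D$. The functor $Y\mapsto e\tl Y$ is fully faithful, and its image in $\X$ is closed under subquotients.
\item An object $e$ is invariant if and only if there are morphisms $\gamma_Y:Y\tr e\to e\tl Y$, natural in $Y\in\hD$, with $\gamma_Z=\beta_{Z,e}$ for all central $Z$. In that case $\gamma$ is unique and invertible, and
\begin{equation}\label{eq:gamma}
\gamma_{Y\otimes Y'}=(\gamma_Y\tl Y')(Y\tr\gamma_{Y'}).
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $x$ be simple. Then $(x,\rho_x)$ is a simple comodule. By Proposition~\ref{prop:Hopf}, it is isomorphic to $(e\tl Y,e\tl\lambda_Y)$ for some simple $e$ and $Y$. Naturality of $\rho$ gives $\rho_{e\tl Y}=e\tl\lambda_Y$. Comparing \eqref{eq:rho} with \eqref{eq:lambda}, we get $\rho_e\tl Y=(e\tl\iota)\tl Y$. Since $Y$ acts faithfully, $e$ is invariant.

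(2) By \eqref{eq:rho} and \eqref{eq:lambda}, we have $\rho_{e\tl Y}=e\tl\lambda_Y$. This is the first assertion. The functor $J$ is exact and fully faithful. The functor $Y\mapsto e\boxtimes Y$ is fully faithful, with image closed under subquotients. The second assertion follows.

(3) If $\gamma$ exists, its naturality at $\iota$ says that $e$ is invariant. Conversely, let $e$ be invariant, and put
\[
r_Y=\beta_{TY,e}(\iota_Y\tr e):Y\tr e\to e\tl TY.
\]
The naturality of $\beta$ at $\Delta_{Y,Y'}$ and \eqref{eq:B1} give
\begin{equation}\label{eq:r}
(e\tl\Delta_{Y,Y'})\,r_{Y\otimes Y'}=(r_Y\tl TY')(Y\tr r_{Y'}).
\end{equation}
Take $Y'=\unit$. As $r_{\unit}=\rho_e=e\tl\iota$, we obtain
\[
(e\tl\Delta_{Y,\unit})\,r_Y=\bigl(e\tl(TY\otimes\iota)\bigr)\,r_Y.
\]
By Lemma~\ref{lem:T}(3) and the exactness of the action, there is a unique $\gamma_Y$ with $r_Y=(e\tl\iota_Y)\gamma_Y$. It is natural in $Y$. Cancelling the monomorphism $e\tl(\iota_Y\otimes\iota_{Y'})$ from \eqref{eq:r} gives \eqref{eq:gamma}.

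For central $Z$, the naturality of $\beta$ at $\varepsilon_Z$ gives $\gamma_Z=(e\tl\varepsilon_Z)r_Z=\beta_{Z,e}$. So $\gamma$ is invertible, by the observation after Lemma~\ref{lem:T}. Finally, any family as in the statement satisfies $(e\tl\iota_Y)\gamma_Y=r_Y$ by naturality, which proves uniqueness.
\end{proof}

\section{Lagrangian coalgebras in the Drinfeld center}\label{sec:Lagrangian}

In this section $\C$ is a tensor category and $\Z=\Z(\hC)$. We attach a Lagrangian coalgebra to each indecomposable exact module category of finite index. We then show that there are no others (Theorem~\ref{thm:existence}).

\subsection{The coalgebra of a module category}

Let $\bbL$ be a coalgebra in $\Z$ that is cocommutative, meaning that $c_{\bbL,\bbL}\Delta=\Delta$. We regard a right $\bbL$-comodule $(N,\delta)$ in $\Z$ as a bicomodule, with left coaction
\[
\delta^l=c_{N,\bbL}\,\delta.
\]
Bicomodules of this form are closed under $\ct_{\bbL}$. So the category $\Z^{\bbL}$ of right comodules is monoidal. The construction of \S\ref{subsec:centers}, with $c_{Z,-}$ in place of $\sigma^Z$, gives a braided functor
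\[
\Psi_{\bbL}:\Z\to\Z(\Z^{\bbL}),\qquad Z\mapsto Z\otimes\bbL.
\]

\begin{definition}\label{def:Lagrangian}
A cocommutative coalgebra $\bbL$ in $\Z$ is \emph{Lagrangian} if $\Z^{\bbL}$ is monoidally equivalent to the ind-completion of a tensor category and $\Psi_{\bbL}$ is an equivalence.
\end{definition}

The next statement is an instance of the theory of induced central coalgebras of Hopf monads \cite{BLV}. We include the proof.

\begin{proposition}\label{prop:canonical}
The coalgebra $\bbL=\bbL_{\C}$ is cocommutative, and $T$ lifts to a monoidal equivalence $\hC\to\Z^{\bbL}$. The induced equivalence of centers is isomorphic to $\Psi_{\bbL}$. In particular, $\bbL_{\C}$ is Lagrangian.
\end{proposition}

\begin{proof}
We have $c_{TX,\bbL}\,\Delta_{X,\unit}=\Delta_{\unit,X}$. Indeed, after composing with $\iota_X$, this follows from the naturality of $\sigma^{TX}$ at $\iota$. So $\bbL$ is cocommutative, and $(TX,\Delta_{X,\unit})$ is an object of $\Z^{\bbL}$ with left coaction $\Delta_{\unit,X}$.

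The isomorphisms $p^l:TZ\to Z\otimes\bbL$ identify the comonad $TU$ with $(-)\otimes\bbL$, as one checks by composing with $\iota_Z$. By Lemma~\ref{lem:T}(1) and Beck's theorem, $T:\hC\to\Z^{\bbL}$ is an equivalence.

By coassociativity, $\Delta_{X,Y}$ factors through a map $T(X\otimes Y)\to TX\ct_{\bbL}TY$. Both sides are left exact in $X$. If $X=Z$ is central, the target is $(Z\otimes\bbL)\ct_{\bbL}TY\cong Z\otimes TY$, and the map is $p^l$. So the map is invertible for all $X$, and the equivalence is monoidal.

The isomorphism $p^l:TZ\to Z\otimes\bbL$ is monoidal, again by composing with the unit of the adjunction. It respects the half-braidings by the identity in Lemma~\ref{lem:T}(2).
\end{proof}

For an indecomposable exact $\C$-module category $\M$ of finite index, we define
\[
\bbL_{\M}=\Theta_{\M}^{-1}\bigl(\bbL_{\C^*_{\M}}\bigr).
\]
This is a Lagrangian coalgebra by Proposition~\ref{prop:canonical}. It is the value at the unit object of the left adjoint of the monoidal functor $\Z\to\widehat{\C^*_{\M}}$, $Z\mapsto Z\tr(-)$. So its isomorphism class depends only on the equivalence class of $\M$.

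\begin{remark}
For finite $\C$, duality exchanges the left and right adjoints of this functor. Hence $\bbL_{\M}$ is dual to the adjoint algebra of $\M$ in \cite[\S4.1]{SY}. Lagrangian algebras are defined there by a condition on Frobenius--Perron dimensions. Definition~\ref{def:Lagrangian} replaces that condition by its main consequence.
\end{remark}

\subsection{Bicomodules over a simple coalgebra}

The following proposition does not assume that ${}^Q\C^Q$ is rigid.

\begin{proposition}\label{prop:dominant}
Let $Q$ be a simple coalgebra in $\C$. Every $E\in{}^Q\C^Q$ is a subquotient of a finite length sub-bicomodule of $F_Q(Z)$, for some $Z\in\Z$.
\end{proposition}

\begin{proof}
The forgetful functor from the ind-completion of ${}^Q\C\boxtimes\C^Q$ to that of $\C\boxtimes\C$ is exact and faithful. Its right adjoint sends $A\boxtimes B$ to $(Q\otimes A)\boxtimes(B\otimes Q)$. By Beck's theorem, its source is the category of $Q$-bicomodules in the ind-completion of $\C\boxtimes\C$, for the actions of \S\ref{subsec:induction}.

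The object $\bbK\cdot Q$ is such a bicomodule, with right coaction $\bbK\cdot\Delta$ and left coaction $(\varsigma_Q\cdot Q)(\bbK\cdot\Delta)$. It is nonzero, so it has a simple sub-bicomodule
\[
t\boxtimes s\subset\bbK\cdot Q,\qquad t\in{}^Q\C,\quad s\in\C^Q.
\]
For any $X\in\C$, we apply the exact bimodule functor $\mu_X$. This gives an inclusion of $Q$-bicomodules
\begin{equation}\label{eq:inclusion}
t\otimes X\otimes s\subset TX\otimes Q=F_Q(TX).
\end{equation}

The two-sided coaction embeds $E$ in the cofree bicomodule $Q\otimes E\otimes Q$. By Lemma~\ref{lem:coalgebras}(3), the latter is a quotient of $t\otimes X\otimes s$ for $X={}^*t\otimes E\otimes s^*$. Now use \eqref{eq:inclusion}.
\end{proof}

\subsection{From Lagrangian coalgebras to module categories}

\begin{theorem}\label{thm:existence}
Let $\bbL$ be a Lagrangian coalgebra in $\Z$, and let $Q$ be a simple subcoalgebra of $K=U(\bbL)$. There is a monoidal equivalence
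\[
G:\Z^{\bbL}\xrightarrow{\ \sim\ }{}^Q\hC^Q
\]
whose induced equivalence of centers carries $\Psi_{\bbL}$ to $\Theta_Q$. The module category $\M=\C^Q$ is indecomposable exact, and $\bbL_{\M}\cong\bbL$.
\end{theorem}

\begin{proof}
We identify $\Z^{\bbL}$ with $\hD$ for a tensor category $\D$, and put $\E={}^Q\C^Q$.

\emph{Construction.} An object $N\in\Z^{\bbL}$ is a $K$-bicomodule in $\hC$, with coactions $\delta$ and $\delta^l=\sigma^N_K\,\delta$. The half-braiding $\sigma^N$ is natural for all morphisms of $\hC$, so it maps $N\otimes Q$ onto $Q\otimes N$. We may therefore put
\begin{equation}\label{eq:G}
G(N)=\delta^{-1}(N\otimes Q)=(\delta^l)^{-1}(Q\otimes N).
\end{equation}
The first description shows that $G(N)$ is a right $K$-subcomodule. By \eqref{eq:intersection}, its coaction lands in $G(N)\otimes Q$. The second description gives the same on the left. So $G(N)$ is a $Q$-bicomodule. As the kernel of $N\to N\otimes(K/Q)$, it is left exact in $N$ and preserves filtered colimits.

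\emph{Monoidal structure.} Apply the two descriptions \eqref{eq:G} to $P=N\ct_{\bbL}N'\subset N\otimes N'$. They give
\[
G(P)=P\cap(N\otimes GN')=P\cap(GN\otimes N').
\]
Hence
\[
G(P)=P\cap(GN\otimes GN')=GN\ct_QGN'.
\]
Also $G(\bbL)=Q$. These are equalities of subobjects, so they make $G$ strong monoidal.

Similarly $G(Z\otimes\bbL)=Z\otimes Q=F_Q(Z)$, as monoidal functors of $Z$. The half-braiding of $\Psi_{\bbL}(Z)$ at $N$ is given by $\sigma^Z_N$, which restricts to $\sigma^Z_{GN}$. Therefore
\begin{equation}\label{eq:G-central}
G\bigl(\sigma^{\Psi_{\bbL}(Z)}_N\bigr)=b_{Z,GN}.
\end{equation}

\emph{Full faithfulness.} By Lemma~\ref{lem:action}, $G$ maps $\D$ to $\E$ and makes $\E$ a $\D$-$\D$-bimodule category. Ind-objects also act through $G$, since $G$ and $\ct_Q$ preserve filtered colimits. As $\Psi_{\bbL}:\Z\to\Z(\hD)$ is a monoidal equivalence, the formula
\[
\beta_{\Psi_{\bbL}(Z),E}=b_{Z,E}
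\]
defines a natural family of isomorphisms indexed by $\Z(\hD)$ and $\E$. It satisfies \eqref{eq:B1} by \eqref{eq:b1}. It satisfies \eqref{eq:B2} by \eqref{eq:b2} and \eqref{eq:G-central}. So it is a balancing.

The unit object $Q$ of $\E$ is simple. It is invariant, because $b_{Z,Q}$ is the identity. By Proposition~\ref{prop:balanced}(2), the exact functor $Y\mapsto Q\tl Y=G(Y)$ from $\D$ to $\E$ is fully faithful, and its image is closed under subquotients.

\emph{Essential surjectivity.} For $Z\in\Z$, the bicomodule $F_Q(Z)=G(Z\otimes\bbL)$ is a filtered union of objects $G(Y)$ with $Y\in\D$. So each of its subobjects of finite length lies in the image of $\D$. By Proposition~\ref{prop:dominant}, that image is all of $\E$.

Thus $G$ is an equivalence, and $\C^*_{\M}=\E$ is a tensor category. By \eqref{eq:G-central}, $G$ carries $\Psi_{\bbL}$ to $\Theta_Q$. The left adjoint of $Z\mapsto Z\otimes\bbL$ is the forgetful functor $\Z^{\bbL}\to\Z$, which sends the unit object to the coalgebra $\bbL$. Hence $\bbL_{\M}\cong\bbL$.
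\end{proof}

\begin{corollary}\label{cor:Morita}
Let $\D$ be a tensor category. Every braided equivalence $\Phi:\Z(\hC)\to\Z(\hD)$ is isomorphic to $\Phi_{\M}$ for an invertible $\C$-$\D$-bimodule category $\M$. Such a $\Phi$ exists if and only if $\D\simeq{}_A\C_A$ for an algebra $A$ in $\C$.
\end{corollary}

\begin{proof}
Put $\bbL=\Phi^{-1}(\bbL_{\D})$. Proposition~\ref{prop:canonical}, applied to $\D$, gives a monoidal equivalence $\hD\simeq\Z^{\bbL}$ that identifies $\Phi$ with $\Psi_{\bbL}$. So $\bbL$ is Lagrangian. Choose a simple subcoalgebra $Q\subset U(\bbL)$ by Lemma~\ref{lem:coalgebras}(2).

Restricting the equivalence of Theorem~\ref{thm:existence} to compact objects, we get a tensor equivalence $a:\D\to{}^Q\C^Q$ with $\widetilde a\circ\Phi\cong\Theta_Q$. It makes $\M=\C^Q$ an invertible bimodule category with $\Phi_{\M}\cong\Phi$. By Lemma~\ref{lem:exact}, $\D\simeq{}_A\C_A$ for $A={}^*Q$. The converse is \eqref{eq:Schauenburg}.
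\end{proof}

\section{Brauer--Picard groupoid}\label{sec:BrPic}

Let $\uBrPic(\C,\D)$ be the groupoid of invertible $\C$-$\D$-bimodule categories, with isomorphism classes of bimodule equivalences as morphisms. Let $\uEqBr(\Z(\hC),\Z(\hD))$ be the groupoid of braided equivalences and monoidal natural isomorphisms.

\begin{theorem}\label{thm:BrPic}
The assignment $\M\mapsto\Phi_{\M}$ extends to an equivalence
\[
\uBrPic(\C,\D)\xrightarrow{\ \sim\ }\uEqBr(\Z(\hC),\Z(\hD)).
\]
\end{theorem}

Essential surjectivity is Corollary~\ref{cor:Morita}. We define the functor on morphisms in \S\ref{subsec:functor} and prove full faithfulness in \S\ref{subsec:ff}.

\subsection{The construction of the functor}\label{subsec:functor}

For $i=1,2$, let $\M_i=\C^{Q_i}$ be an invertible bimodule category, with action functor $a_i:\D\to{}^{Q_i}\C^{Q_i}$. Put $\Phi_i=\Phi_{\M_i}$, and
\[
\X={}^{Q_1}\C^{Q_2}\simeq\Fun_{\C}(\M_1,\M_2).
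\]
This category is nonzero, as it contains $Q_1\otimes Q_2$. By Lemma~\ref{lem:action}, it is a $\D$-$\D$-bimodule category with $Y\tr x\tl Y'=a_1(Y)\ct x\ct a_2(Y')$.

Through the isomorphisms $\widetilde{a_i}\Phi_i\cong\Theta_{Q_i}$, the maps \eqref{eq:b} become isomorphisms
\[
b_{Z,x}:\Phi_1(Z)\tr x\to x\tl\Phi_2(Z).
\]
They are multiplicative in $Z$ by \eqref{eq:b1}, and \eqref{eq:b2} gives
\begin{equation}\label{eq:b-bimodule}
b_{Z,x\tl Y}=\bigl(x\tl\sigma^{\Phi_2Z}_Y\bigr)(b_{Z,x}\tl Y),\qquad
b_{Z,Y\tr x}=(Y\tr b_{Z,x})\bigl(\sigma^{\Phi_1Z}_Y\tr x\bigr).
\end{equation}

A left exact bimodule functor $\M_1\to\M_2$ is the same as a pair $(e,\gamma)$. Here $e\in\X$, and $\gamma_Y:Y\tr e\to e\tl Y$ is a natural isomorphism satisfying \eqref{eq:gamma}. We extend $\gamma$ to $Y\in\hD$. We say that $(e,\gamma)$ \emph{induces} a monoidal isomorphism $u:\Phi_1\Rightarrow\Phi_2$ if
\begin{equation}\label{eq:induces}
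b_{Z,e}=(e\tl u_Z)\,\gamma_{\Phi_1Z}\qquad\text{for all }Z\in\Z(\hC).
\end{equation}

\begin{lemma}
A bimodule equivalence induces exactly one monoidal isomorphism $\Phi_1\Rightarrow\Phi_2$. This makes $\M\mapsto\Phi_{\M}$ a functor.
\end{lemma}

\begin{proof}
If $(e,\gamma)$ is an equivalence, then so is the functor $e\tl(-):\hD\to\hX$. Hence \eqref{eq:induces} determines an isomorphism $u_Z$ in $\hD$, natural in $Z$. It is monoidal because $b$ and $\gamma$ are multiplicative.

Apply the naturality of $b_{Z,-}$ to $\gamma_Y:Y\tr e\to e\tl Y$, and expand both sides by \eqref{eq:b-bimodule}, \eqref{eq:induces} and \eqref{eq:gamma}. The result is
\[
\Bigl(e\tl\bigl(\sigma^{\Phi_2Z}_Y(u_Z\otimes Y)\bigr)\Bigr)\gamma_{\Phi_1Z\otimes Y}
=\Bigl(e\tl\bigl((Y\otimes u_Z)\sigma^{\Phi_1Z}_Y\bigr)\Bigr)\gamma_{\Phi_1Z\otimes Y}.
\]
So $u_Z$ is a morphism in $\Z(\hD)$.

Isomorphic bimodule functors induce the same $u$, by the naturality of $b$. Identity functors induce identities. Composites induce composites, by \eqref{eq:b2}.
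\end{proof}

\subsection{Full faithfulness}\label{subsec:ff}

\begin{proof}[Proof of Theorem~\ref{thm:BrPic}]
Let $u:\Phi_1\Rightarrow\Phi_2$ be a monoidal isomorphism. We must show that it is induced by a bimodule equivalence, unique up to isomorphism. Since $\Phi_1$ is a monoidal equivalence, we may put
\[
\beta_{\Phi_1Z,x}=(x\tl u_Z^{-1})\,b_{Z,x}.
\]
This family satisfies \eqref{eq:B1} because $u$ is monoidal. It satisfies \eqref{eq:B2} by \eqref{eq:b-bimodule}, because $u_Z$ respects half-braidings. So it is a balancing of $\X$. A pair $(e,\gamma)$ induces $u$ exactly when $\gamma_W=\beta_{W,e}$ for all $W\in\Z(\hD)$.

\emph{Existence.} By Proposition~\ref{prop:balanced}(1) and (3), there is a pair $(e,\gamma)$ inducing $u$, with $e$ simple and invariant. Let $H=(-)\ct e$ be the corresponding bimodule functor. By Proposition~\ref{prop:balanced}(2), the functor $Y\mapsto e\tl Y$ is fully faithful. So is the isomorphic functor $Y\mapsto Y\tr e$. Since $a_1$ and $a_2$ are equivalences, this means that
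\[
(-)\circ H:\Fun_{\C}(\M_2,\M_2)\to\X\qquad\text{and}\qquad H\circ(-):\Fun_{\C}(\M_1,\M_1)\to\X
\]
are fully faithful.

By Lemma~\ref{lem:exact}, $H$ is exact. So it has a right adjoint $H'\in\Fun_{\C}(\M_2,\M_1)$. The functor $H\circ(-)$ is a fully faithful left adjoint of $H'\circ(-)$, so the unit $\id\Rightarrow H'H$ is invertible. The functor $(-)\circ H$ is a fully faithful right adjoint of $(-)\circ H'$, so the counit $HH'\Rightarrow\id$ is invertible. Thus $H$ is an equivalence.

\emph{Uniqueness.} Let $(e',\gamma')$ be another bimodule equivalence inducing $u$. Then $e'$ is simple, and it is invariant by Proposition~\ref{prop:balanced}(3). Since $e\tl(-):\D\to\X$ is an equivalence, $e'\cong e\tl Y$ for a simple object $Y$. Applying $J$ gives $e'\boxtimes\unit\cong e\boxtimes Y$, and hence $e'\cong e$. By the naturality of $\beta$ and the uniqueness in Proposition~\ref{prop:balanced}(3), any such isomorphism carries $\gamma'$ to $\gamma$.
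\end{proof}

We now describe composition. Let $\M=\C^Q$ be an invertible $\C$-$\D$-bimodule category with action functor $a$. Let $\N=\D^R$ be an invertible $\D$-$\E$-bimodule category with action functor $a'$. Their relative product $\M\boxtimes_{\D}\N$ is the category of $R$-comodules in $\M$.

The coalgebra $a(R)$ in ${}^Q\C^Q$ is the same as a coalgebra in $\C$ with a coalgebra map to $Q$. Its bicomodules, and their cotensor products, are the same in ${}^Q\C^Q$ and in $\C$. So $\M\boxtimes_{\D}\N=\C^{a(R)}$ is invertible, with action functor $a\circ a'$. The natural isomorphism $F_Q(Z)\ct_Qa(R)\cong Z\otimes a(R)=F_{a(R)}(Z)$ is monoidal. It respects the half-braidings, which on both sides are given by $\sigma^Z$. Hence
\begin{equation}\label{eq:composition}
\Phi_{\M\boxtimes_{\D}\N}\cong\Phi_{\N}\circ\Phi_{\M}.
\end{equation}

Let $\BrPic(\C)$ be the set of equivalence classes of invertible $\C$-$\C$-bimodule categories. Theorem~\ref{thm:BrPic} and \eqref{eq:composition} give the following.

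\begin{corollary}\label{cor:group}
The product $\boxtimes_{\C}$ makes $\BrPic(\C)$ a group, and $[\M]\mapsto[\Phi_{\M}^{-1}]$ is an isomorphism from this group onto $\Aut^{\br}_{\otimes}(\Z(\hC))$.\qed
\end{corollary}

\subsection{Classification of Lagrangian coalgebras}

\begin{theorem}\label{thm:classification}
The map $\M\mapsto\bbL_{\M}$ is a bijection from the equivalence classes of indecomposable exact $\C$-module categories of finite index to the isomorphism classes of Lagrangian coalgebras in $\Z(\hC)$. Its inverse is $\bbL\mapsto\C^Q$, for any simple subcoalgebra $Q\subset U(\bbL)$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:existence}, only injectivity remains. Suppose that $\bbL_{\M}\cong\bbL_{\N}$. Proposition~\ref{prop:canonical} gives monoidal equivalences
\[
\widehat{\C^*_{\M}}\simeq\Z(\hC)^{\bbL_{\M}}\simeq\Z(\hC)^{\bbL_{\N}}\simeq\widehat{\C^*_{\N}},
\]
which match $\Theta_{\M}$, $\Psi_{\bbL_{\M}}$, $\Psi_{\bbL_{\N}}$ and $\Theta_{\N}$. Their composite restricts to a tensor equivalence from $\D=\C^*_{\M}$ to $\C^*_{\N}$. In this way $\M$ and $\N$ become invertible $\C$-$\D$-bimodule categories with $\Phi_{\M}\cong\Phi_{\N}$. By Theorem~\ref{thm:BrPic}, they are equivalent.
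\end{proof}

Write $\Out_{\otimes}(\D)$ for the group of tensor autoequivalences of $\D$, taken up to isomorphism and conjugation by invertible objects. The finite case of the next statement is proved in \cite[\S5.4]{SY}.

\begin{corollary}\label{cor:orbits}
The map $\bbL_{\M}\mapsto\C^*_{\M}$ induces a bijection from the $\Aut^{\br}_{\otimes}(\Z(\hC))$-orbits of Lagrangian coalgebras to the equivalence classes of tensor categories Morita equivalent to $\C$. The stabilizer of the class of $\bbL_{\M}$ is isomorphic to $\Out_{\otimes}(\C^*_{\M})$.
\end{corollary}

\begin{proof}
Coalgebras in one orbit have monoidally equivalent categories of comodules. Conversely, for a tensor equivalence $a:\C^*_{\M}\to\C^*_{\N}$, the autoequivalence $\Theta_{\N}^{-1}\,\widetilde a\,\Theta_{\M}$ sends $\bbL_{\M}$ to $\bbL_{\N}$. The map is surjective by Corollary~\ref{cor:Morita}.

To compute the stabilizer, we replace $\C$ by $\C^*_{\M}$ and so assume that $\M=\C$. An invertible $\C$-$\C$-bimodule category $\N$ satisfies $\Phi_{\N}^{-1}(\bbL_{\C})\cong\bbL_{\N}$. By Theorem~\ref{thm:classification}, it fixes $\bbL_{\C}$ exactly when $\N\simeq\C$ as a left module category. Such an $\N$ is given by its action functor, a tensor autoequivalence of $\C$, and $\boxtimes_{\C}$ corresponds to composition. By \S\ref{subsec:functor}, two autoequivalences give equivalent bimodule categories exactly when they differ by conjugation by an invertible object.
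\end{proof}

\section{Hopf algebras and groups}\label{sec:examples}

\subsection{Yetter--Drinfeld modules}

Let $H$ be a Hopf algebra with bijective antipode. Its finite-dimensional comodules form a tensor category. The ind-completion is the category of all comodules, and its center is the braided category of Yetter--Drinfeld modules over $H$. So Corollary~\ref{cor:Morita} takes the following form.

\begin{corollary}\label{cor:Hopf}
Let $H$ and $H'$ be Hopf algebras of any dimension with bijective antipodes. The following are equivalent.
\begin{enumerate}
\item The braided categories of Yetter--Drinfeld modules over $H$ and $H'$ are equivalent.
\item There is a finite-dimensional $H$-comodule algebra $A$ such that the monoidal category of $H'$-comodules is equivalent to that of $A$-bimodules in $H$-comodules.\qed
\end{enumerate}
\end{corollary}

\subsection{Algebraic groups}

Let $G$ be a linear algebraic group, that is, a reduced affine group scheme of finite type over $\kk$. Put $\C=\Rep(G)$. Then $\Z(\hC)$ is the category of conjugation-equivariant quasi-coherent sheaves on $G$, with the convolution product.

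\begin{proposition}\label{prop:algebraic}
Suppose that $G$ is connected.
\begin{enumerate}
\item Every tensor category $\D$ with $\Z(\hD)\simeq\Z(\hC)$ as braided categories is equivalent to $\C$.
\item Suppose that $\kk=\mathbb C$ and that $G$ is semisimple and simply connected, with center $Z_G$. Then $\Z(\hC)$ has exactly one Lagrangian coalgebra up to isomorphism, and
\[
\Aut^{\br}_{\otimes}(\Z(\hC))\cong H^2(Z_G^{\vee},\mathbb C^{\times})\rtimes\Out(G).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
(1) By Corollary~\ref{cor:Morita}, $\D\simeq{}_A\C_A$ for a finite-dimensional $G$-algebra $A$. The unit object of $\D$ is simple, so $A$ has no proper nonzero $G$-stable ideal. The Jacobson radical of $A$ is stable because $G$ is reduced, so $A$ is semisimple. Its primitive central idempotents are fixed because $G$ is connected. Hence $A=\mathrm{End}(W)$ for a projective representation $W$. The monoidal functor $\C\to{}_A\C_A$, $V\mapsto V\otimes A$, is then an equivalence. Its inverse sends a bimodule to the subspace of elements commuting with $A$.

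(2) The argument in (1) shows that every indecomposable exact module category of finite index is $\C_A$ with $A=\mathrm{End}(W)$. Under the present hypotheses $W$ lifts to a linear representation, so $\C_A\simeq\C$. Theorem~\ref{thm:classification} gives the uniqueness. By Corollary~\ref{cor:orbits}, the group in question is $\Out_{\otimes}(\C)$. This equals $\Aut_{\otimes}(\C)$, since $G$ has no nontrivial character. Neshveyev and Tuset showed that $\Aut_{\otimes}(\Rep(G))\cong H^2(Z_G^{\vee},\mathbb C^{\times})\rtimes\Out(G)$ \cite{NT}; see also \cite[\S2.5]{DEN}.
\end{proof}

\subsection{Discrete groups}

Let $\Vect^{\omega}_{\Gamma}$ be the tensor category of finite-dimensional vector spaces graded by a group $\Gamma$, with associator given by a $3$-cocycle $\omega$.

\begin{proposition}\label{prop:discrete}
Let $\Gamma$ be torsion-free, and put $\C=\Vect^{\omega}_{\Gamma}$. Then $\Z(\hC)$ has exactly one Lagrangian coalgebra up to isomorphism. Every tensor category $\D$ with $\Z(\hD)\simeq\Z(\hC)$ as braided categories is equivalent to $\C$. For trivial $\omega$,
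\[
\Aut^{\br}_{\otimes}(\Z(\hC))\cong H^2(\Gamma,\kk^{\times})\rtimes\Out(\Gamma).
\]
\end{proposition}

\begin{proof}
Let $Q$ be a simple coalgebra in $\C$, and let $s\in\C^Q$ be simple. Every $m\in\C^Q$ embeds in $m\otimes Q$, which is a quotient of $m\otimes s^*\otimes s$ by Lemma~\ref{lem:coalgebras}(3). So $m$ is a direct sum of the simple comodules $\kk_g\otimes s$, for $g\in\Gamma$.

If $\kk_g\otimes s\cong s$, then left multiplication by $g$ preserves the finite nonempty support of $s$. So $g$ has finite order, and $g=1$. Thus $X\mapsto X\otimes s$ is an equivalence $\C\to\C^Q$.

The first two assertions now follow from Theorem~\ref{thm:classification} and Corollaries~\ref{cor:Morita} and~\ref{cor:orbits}. The last follows from Corollary~\ref{cor:orbits}, since $\Aut_{\otimes}(\Vect_{\Gamma})\cong H^2(\Gamma,\kk^{\times})\rtimes\Aut(\Gamma)$ \cite[\S2.6]{EGNO}.
\end{proof}

\begin{remark}\label{rem:small-center}
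The ind-completion cannot be omitted from Theorem~\ref{thm:A}. Let $\Gamma$ be an infinite finitely generated simple group. An object of $\Z(\Vect_{\Gamma})$ is a finite-dimensional $\Gamma$-graded space with a compatible action of $\Gamma$. The action is trivial, because finitely generated linear groups are residually finite. The support is then central, and hence trivial. So $\Z(\Vect_{\Gamma})\simeq\Vect$. But the only tensor category Morita equivalent to $\Vect$ is $\Vect$ itself.
\end{remark}

\end{document}
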